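\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{data}[theorem]{Data}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}
\def\A{{\mathcal A}}
\def\J{{\mathcal J}}
\def\OO{{\mathcal O}}
\def\p{{\mathfrak p}}
\def\hh{{\mathbf h}}
\def\zz{{\mathbf z}}

\begin{document}

\title[The Rees equations of a general rational plane curve]{The bi-degrees of the Rees equations of a general rational plane curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I\subset k[x,y]$ be a height two ideal generated by three forms of degree $d$ in characteristic zero. Let $\varphi$ be its Hilbert-Burch matrix, with column degrees $d_1\le d_2$, and let $\A$ be the kernel of the map from ${\rm Sym}(I)$ onto the Rees algebra. Kustin, Polini, and Ulrich, and later Madsen, described the components $\A_i$ of $xy$-degree $i\ge d_1-1$. We treat the remaining range. For all $d_1,d_2$ and general $\varphi$, we find the graded Betti numbers of $\A_i$ over $k[T_1,T_2,T_3]$ for every $i\le d_1-2$. For three general forms of any degree, we find the bi-degrees of all minimal defining equations of the Rees algebra. As an application we prove the two-variable case of a conjecture of Boij, Fr\"oberg, and Lundqvist on powers of general ideals.
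\end{abstract}

\maketitle

\section{Introduction.}\label{intro}

\begin{center}{\sc Table of Contents}\end{center}
\begin{enumerate}
\item[\ref{intro}.] Introduction.
\item[\ref{red}.] Reduction to a configuration of lines.
\item[\ref{even}.] Conics and quartics.
\item[\ref{three}.] The case of $n=3$.
\item[\ref{Smod}.] The $S$-module structure of $\A_i$.
\item[\ref{trans}.] Transversality.
\item[\ref{Bmod}.] The minimal generators of $\J$.
\item[\ref{app}.] An Application: Powers of three general forms.
\end{enumerate}

\medskip
Throughout, $k$ is an algebraically closed field of characteristic zero, $R=k[x,y]$, $S=k[T_1,T_2,T_3]$, and $B=R\otimes_kS$, bi-graded by $xy$-degree and $T$-degree. Three coprime forms of degree $d$ that minimally generate an ideal $I\subset R$ give a morphism $\eta:\mathbb P^1\to\mathbb P^2$. The Rees algebra of $I$ is $B/\J$, where $\J$ is the ideal of the graph of $\eta$. The columns of a Hilbert-Burch matrix $\varphi$ of $I$ give elements $g_1,g_2\in\J$ of bi-degrees $(d_1,1)$ and $(d_2,1)$, with $d_1\le d_2$ and $d_1+d_2=d$. Put $\A=\J/(g_1,g_2)$, and write $\A_i$ for the $S$-module $\bigoplus_j\A_{(i,j)}$. The problem is to find the degrees of the generators of each $\A_i$ and of the ideal $\J$; see \cite[Problems 1 and 2]{DA}.

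Kustin, Polini, and Ulrich \cite[3.3 and 3.10]{KPU} solved this problem for $i\ge d_1-1$, assuming that $d_1<d_2$ and that the first column of $\varphi$ has a generalized zero. Without that assumption, Madsen \cite{Ma} found the minimal generators of $\J$ with $i\ge d_1$, and generators of $\A_i$, not minimal in general, for $i\ge d_1-1$; see also \cite{CCD}. Thus the answer is complete when $d_1\le2$, where it goes back to \cite{CHW,Bu,CD1,KPU}.

Much less is known for $1\le i\le d_1-2$. Bus\'e \cite{Bu} gave generators under a depth condition that suits $i=1$. The module $\A_{d_1-2}$ is resolved in \cite[6.2]{KPU} when $d_1=d_2$. Special families, such as the one in \cite{CD2}, have also been settled. In this range the answer is not determined by the data that govern \cite[3.3]{KPU}: two matrices with $(d_1,d_2)=(3,7)$, both with a generalized zero in the first column, can give different bi-degrees \cite{CD1,DA}. We therefore ask what happens for general $\varphi$.

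Let $j=\lfloor 2d/(i+1)\rfloor-2$. In Theorem \ref{mainS} we show, for all $d_1,d_2$, general $\varphi$, and $1\le i\le d_1-2$, that $\A_i$ is generated in degrees $j$ and $j+1$, and we give all of its graded Betti numbers. In Theorem \ref{mainB} we list the bi-degrees of a minimal generating set of the {\bf entire} ideal $\J$ for three general forms of any degree. If $d_2-d_1\ge2$ and $\varphi$ is general, the same list is correct for $i\le d_1-2$, except that we leave one number undetermined for each $i$ with $\sqrt d<i\le2\sqrt d$ (Corollary \ref{strata}). For special $\varphi$, including those with a generalized zero, we obtain only bounds (Proposition \ref{all}). Section \ref{app} proves \cite[Conjecture 2]{BFL} in two variables.

Our arguments are degenerations in the tradition of Hartshorne and Hirschowitz \cite{HH,Hi}. Ballico \cite{Ba} has studied general unions of lines in multiprojective spaces and has made conjectures about rational curves there. Our lines are not general, since they must move in a family of small degree in order to keep $d_1$ under control. Sections \ref{red}--\ref{three} treat these lines. Lemmas \ref{glue} and \ref{glue2} are explicit forms of the standard smoothing of a vector bundle on a nodal rational curve, as used for instance in \cite{Ran}. The passage from $S$-modules to $B$-modules uses the Borel fixed point theorem, as in the theory of generic initial ideals.

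We write $a_+=\max\{a,0\}$, and $W[t]_{<n}$ for the polynomials of degree less than $n$ with coefficients in $W$. Points and linear forms are both viewed as vectors in $k^3$, and $\times$ is the cross product. The dimension of the kernel of a matrix is upper semicontinuous, and the kernels form a vector bundle on the open set where this dimension is minimal. Suppose that a subspace $M_\tau$ of a finite dimensional space depends rationally on $\tau$. Its {\it limit} is the set of all $F_0$, where $F_\tau$ is regular at $\tau=0$ and lies in $M_\tau$ for almost all $\tau$. The limit has the same dimension as almost every $M_\tau$.

\section{Reduction to a configuration of lines.}\label{red}

\begin{data}\label{data}
Given integers $n\ge1$, $j\ge1$, and $d$, put
$$\epsilon=n(j+3)-2d\qquad\text{and}\qquad\zeta=\tfrac12\big((2j-1)\epsilon-(j+1)n\big).$$
A {\it triple of degree $d$} is an element $h\in k^3[t]_{<d+1}$. Let $J_j(h,n)$ be the kernel of
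$$S_j[t]_{<n}\longrightarrow k[t]_{<n+jd},\qquad F\mapsto F(t,h(t)).$$
Then $\dim J_j(h,n)\ge j\epsilon/2$, with equality if and only if this map is onto. In that case we call $(h,n)$ {\it full in degree $j$}. If $h$ is obtained by dehomogenizing the generators of $I$, then $J_j(h,i+1)=\J_{(i,j)}$.

For a subspace $M\subset S_r[t]$, let $Z(M)$ be the kernel of the multiplication map $S_1\otimes M\to S_{r+1}[t]$. We write its elements as $\omega=\sum F_a\,dT_a$, with $F_a\in M$ and $\sum T_aF_a=0$. The symbols $F(\theta)$ and $\omega(\theta)$ denote evaluation at $t=\theta$.
\end{data}

\begin{lemma}\label{reg}
Let $\OO^n\to\mathcal F$ be a map of coherent sheaves on $\mathbb P^2$, where $\dim{\rm Supp}\,\mathcal F\le1$. Suppose that $r\ge0$, that ${\rm H}^1(\mathcal F(r-1))=0$, and that $S^n\to{\rm H}^0_*(\mathcal F)$ is onto in degree $r$. Then this map is onto in all degrees at least $r$, and its kernel has regularity at most $r+1$.
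\end{lemma}

\begin{proof}
The sheaf $\mathcal F(r)$ is $0$-regular, hence globally generated, so the map of sheaves is onto. Its kernel $\mathcal E$ has ${\rm H}^1(\mathcal E(r))={\rm H}^2(\mathcal E(r-1))=0$. Thus $\mathcal E$ is $(r+1)$-regular, which gives both assertions.
\end{proof}

\begin{definition}
Let $D(n)=2\lceil n/2\rceil$. An {\it $(n,m)$-configuration} is a pair $(g,\Theta)$, where $g\in S_1[t]$ has degree at most $D(n)$, and $\Theta$ is a set of $m$ elements $\theta\in k$ with $g(\theta)\ne0$. Put $\pi=\prod_{\theta\in\Theta}(t-\theta)$. With $j$ fixed, let
$$H(g,\Theta,n)=\{F\in S_{j-1}[t]_{<n}\mid g(\theta)\text{ divides }F(\theta)\text{ for all }\theta\in\Theta\}.$$
The configurations form an irreducible family. Let $\hh(n,m)$ and $\zz(n,m)$ be the minimal values, equivalently the general values, of $\dim H$ and $\dim Z(H)$.
\end{definition}

For configurations we take $d=m+n$, so that
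$$\epsilon=n(j+1)-2m\qquad\text{and}\qquad\zeta=n(j^2-1)-m(2j-1).$$
Each $\theta$ imposes at most $j$ conditions on $F$. If $j\ge2$, it imposes at most $2j-1$ conditions on $\omega$, because $\dim Z(S_{j-1})=j^2-1$. Hence the values in the next theorem are lower bounds.

\begin{theorem}\label{lines}
If $n\ge2$ and $m\ge0$, then $\hh(n,m)=j\epsilon_+/2$ for $j\ge1$, and $\zz(n,m)=\zeta_+$ for $j\ge2$.
\end{theorem}

The proof is completed in Section \ref{three}. We first relate configurations to Rees algebras. For $a\le d/2$, let $X_a$ be the closure of the set of triples $g_1\times g_2$ with $\deg g_1\le a$ and $\deg g_2\le d-a$. A general $\varphi$ with column degrees $d_1,d_2$ gives a general point of the irreducible variety $X_{d_1}$. If $a+1\le d/2$, then $X_a\subset X_{a+1}$, because
$$\big(tg_1+\tau g_2(0)\big)\times\Big(\frac{g_2-g_2(0)}t-\frac{g_1}\tau\Big)\equiv g_1\times g_2\pmod\tau.$$

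\begin{proposition}\label{reduce}
Let $2\le n<d$. Let $h$ be a general triple of degree $d$, or a general point of $X_{d_1}$ with $D(n)\le d_1$. Then
$$\dim J_j(h,n)\le\hh(n,d-n)\qquad\text{and}\qquad\dim Z(J_j(h,n))\le\zz(n,d-n).$$
\end{proposition}

\begin{proof}
Take a general $(n,d-n)$-configuration. Let $\lambda\in S_1$ be general if $n$ is even, and the leading coefficient of $g$ if $n$ is odd. In both cases $\sigma=g\times\lambda$ has degree $n$ and defines an $n$-sheeted cover of the line $\lambda=0$. For a general $w\in S_1$, put
$$h_\tau=g\times(\pi\lambda+\tau w).$$
This is a triple of degree $d$. If $D(n)\le d_1$, it lies in $X_{D(n)}\subset X_{d_1}$; to see this for odd $n$, subtract $t^{d-2n-1}g$ from the second factor.

Let $F_0$ be in the limit of $J_j(h_\tau,n)$. Then $F_0(t,\sigma(t))=0$. So for a general point $z$ of the line $\lambda=0$, the polynomial $F_0(t,z)$ has $n$ roots and is zero. Hence $F_0=\lambda F$ for some $F$. Next substitute $t=\theta+\tau s$, with $\theta\in\Theta$. Then $h_\tau/\tau$ specializes at $\tau=0$ to $g(\theta)\times(s\pi'(\theta)\lambda+w)$. As $s$ varies, these points are dense in the line $g(\theta)=0$. Thus $g(\theta)$ divides $F_0(\theta)$, and so it divides $F(\theta)$.

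Therefore the limit of $J_j(h_\tau,n)$ lies in $\lambda H(g,\Theta,n)$, and the limit of $Z(J_j(h_\tau,n))$ lies in $\lambda Z(H(g,\Theta,n))$. Semicontinuity finishes the proof.
\end{proof}

\section{Conics and quartics.}\label{even}

In this section we show how to raise $n$ by $2$ or by $4$. The integer $j$ is fixed.

\begin{lemma}\label{glue}
Let $(g',\Theta')$ be an $(n',m')$-configuration and $(g'',\Theta'')$ an $(n'',m'')$-configuration. Assume that $n''$ is even, $g'(0)=g''(0)$, and $0\notin\Theta'\cup\Theta''$. Then $\zz(n'+n'',m'+m'')$ is at most the dimension of the space of pairs
$$(\omega',\omega'')\in Z(H(g',\Theta',n'))\times Z(H(g'',\Theta'',n''+1))\quad\text{with}\quad\omega'(0)=\omega''(0).$$
In particular, $\zz(n'+n'',m'+m'')\le\zz(n',m')+\zz(n'',m'')$. The same statements hold for $\hh$ and $H$.
\end{lemma}

\begin{proof}
Put $g_\tau=g'(t)+g''(\tau/t)-g'(0)$ and $\Theta_\tau=\Theta'\cup\{\tau/\theta\mid\theta\in\Theta''\}$. Then $(t^{n''}g_\tau,\Theta_\tau)$ is an $(n'+n'',m'+m'')$-configuration for almost all $\tau$. For $\tau\ne0$, each element of $t^{-n''}S_{j-1}[t]_{<n'+n''}$ is uniquely of the form
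$$F=F'(t)+F''(\tau/t)-F'(0),\qquad\deg F'<n',\quad\deg F''\le n'',\quad F'(0)=F''(0).$$
Use $(F',F'')$ as coordinates. At $t=\theta\in\Theta'$, the values of $g_\tau$ and $F$ specialize to $g'(\theta)$ and $F'(\theta)$. At $t=\tau/\theta$ they specialize to $g''(\theta)$ and $F''(\theta)$. So the limit lies in the stated space of pairs.

The pairs with $\omega'=0$ form the space $t\,Z(H(g'',\Theta'',n''))$. Two general configurations satisfy $g'(0)=g''(0)$ after a linear change of variables in one of them. This gives the inequality.
\end{proof}

The substitution in the next lemma is the one used by Madsen \cite[Section 2]{Ma}.

\begin{lemma}\label{sharp}
Let $\alpha,\beta\in k^3[t]_{<a+1}$, and suppose that $g=\alpha\times\beta$ has degree $2a$ and coprime entries. Put $F^\sharp=F(t,u\alpha+v\beta)$. Then $g(\theta)$ divides $F(\theta)$ for all $\theta\in\Theta$ if and only if $\pi$ divides $F^\sharp$. Moreover, $F\mapsto F^\sharp$ is an isomorphism
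$$S_{j-1}[t]_{<2a}\longrightarrow k[u,v]_{j-1}[t]_{<a(j+1)}.$$
\end{lemma}

\begin{proof}
The points $\alpha(\theta)$ and $\beta(\theta)$ span the line $g(\theta)=0$, which proves the first claim. If $F^\sharp=0$, then $g$ divides $F$ over $k(t)$, and hence over $k[t]$ by Gauss's lemma. So the map is injective. Both spaces have dimension $aj(j+1)$.
\end{proof}

For $\omega=\sum F_a\,dT_a\in Z(S_{j-1})$, define
$$\xi(\omega)=\big((u-v)F_1+uF_2-uF_3\big)\big|_{T=(u,v,-u-v)}\in k[u,v].$$

\begin{lemma}\label{conic}
One has $\hh(2,m)=j(j+1-m)_+$. If $(g',\Theta')$ is an $(n,m)$-configuration with $g'(0)=T_1+T_2+T_3$ and $0\notin\Theta'$, then
$$\zz(n+2,m+j+1)\le\dim\{\omega\in Z(H(g',\Theta',n))\mid\xi(\omega(0))=0\}.$$
\end{lemma}

\begin{proof}
Apply Lemma \ref{sharp} to
$$T^\sharp=(u,v,-u-v)+t(u-v,u,-u),\qquad g''=T_1+(1+t)^2T_2+(1+t+t^2)T_3.$$
This gives the value of $\hh(2,m)$. Now let $\Theta''$ consist of $j+1$ nonzero elements, and let $\omega''=\sum F_a\,dT_a\in Z(H(g'',\Theta'',3))$. Since $H(g'',\Theta'',2)=0$, the element $\omega''$ is determined by $\omega''(0)$. For degree reasons $F_a^\sharp=\pi f_a$ with $f_a\in k[u,v]$. The coefficient of $t$ in $\sum T_a^\sharp f_a=0$ shows that $\xi(\omega''(0))=0$. Apply Lemma \ref{glue}.
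\end{proof}

\begin{lemma}\label{quartic}
One has $\zz(4,2j+1)=0$. For $n\ge1$,
$$\zz(n+4,m+2j+1)\le\max\{\zz(n,m)-3,\ \zz(n,m+1)\}.$$
\end{lemma}

\begin{proof}
Let $Q_a=(1-at)^2$ for $a=1,2,3$, and apply Lemma \ref{sharp} to
$$T^\sharp=(Q_1u,\ Q_2v,\ -Q_3(u+v)),\qquad g''=Q_2Q_3T_1+Q_1Q_3T_2+Q_1Q_2T_3.$$
Let $\Theta''$ consist of $2j+1$ nonzero elements. If $\omega''=\sum F_a\,dT_a\in Z(H(g'',\Theta'',5))$, then $F_a^\sharp=\pi f_a$, where $\deg_tf_a\le1$ and
$$Q_1uf_1+Q_2vf_2-Q_3(u+v)f_3=0.$$
If $\deg_t\omega''<4$, the $f_a$ do not involve $t$, and they vanish because the $Q_a$ are linearly independent. So $\zz(4,2j+1)=0$, and $\omega''$ is determined by $\omega''(0)$. Setting $u=0$ gives $Q_2f_2=Q_3f_3$, so $f_2$ and $f_3$ vanish at $u=0$. The same argument applies to $v=0$ and to $u+v=0$. Thus, for each $a$,
\begin{equation}\label{flag}
\text{the value of $\omega''(0)$ at the point $T_a=g''(0)=0$ is a multiple of $dT_a$.}
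\end{equation}

Take a general $(n,m+1)$-configuration and translate $t$ so that it has the form $(g',\Theta'\cup\{0\})$. Let $L$ be the line $g'(0)=0$. On $Z(H(g',\Theta',n))$, the map $\omega\mapsto\omega(0)|_L$ has rank $c=\zz(n,m)-\zz(n,m+1)$. For another line $\lambda=0$, meeting $L$ at $q$, ask that the value of $\omega(0)$ at $q$ be a multiple of $d\lambda$. This is one linear condition, because that value is a covector annihilating $q$. If $\omega(0)|_L\ne0$, the condition fails for general $\lambda$. Hence three general forms $\lambda_a$ impose $\min\{3,c\}$ independent conditions.

After scaling the $\lambda_a$, choose coordinates with $\lambda_a=T_a$ and $g'(0)=T_1+T_2+T_3$. The three conditions become those of (\ref{flag}), and Lemma \ref{glue} gives the inequality.
\end{proof}

\section{The case of $n=3$.}\label{three}

\begin{data}
Subscripts $a\in\{1,2,3\}$ are read modulo $3$. Let $o_a$ be the coordinate point with ideal $\p_a=(T_{a+1},T_{a+2})$. Put
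$$U^a=k[T_{a+1},T_{a+2}],\qquad\kappa_a=T_{a+1}\,dT_{a+2}-T_{a+2}\,dT_{a+1},\qquad\ell(t)=\sum_{a=1}^3(1-t/a)T_a.$$
Then $Z(U^a_r)=U^a_{r-1}\kappa_a$. The form $\ell_a=\ell(a)$ lies in $U^a_1$, and both of its coefficients are nonzero.

Let $e_1,e_2,e_3$ be positive integers with sum $m$, and let $0\ne C_a\in U^a_{e_a}$. Define $M(C)$ to be the space of all $\sum_aG_a\prod_{b\ne a}(t-b)$, with $G_a\in S_{j-1}$, such that for each $a$
\begin{equation}\label{cond}
C_a\text{ divides }G_a\qquad\text{and}\qquad\ell_{a+2}G_{a+1}+\ell_{a+1}G_{a+2}\in\p_a^{e_a-1}.
\end{equation}
We call the second requirement the {\it condition at $o_a$}.
\end{data}

\begin{lemma}\label{triangle}
One has $\hh(3,m)\le\dim M(C)$. For every subspace $W\subset Z(S_{j-1})$ there is a $(3,m)$-configuration, with $g(0)=T_1+T_2+T_3$ and $0\notin\Theta$, such that
$$\dim\{\omega\in Z(H(g,\Theta,3))\mid\omega(0)\in W\}\le\dim\{\omega\in Z(M(C))\mid\omega(0)\in W\}.$$
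\end{lemma}

\begin{proof}
Taking the quotients $G_a/C_a$ as unknowns shows that both right sides are upper semicontinuous in $C$. So we may assume that $C_a=\prod_{s\in\Sigma_a}L_{a,s}$, where $L_{a,s}=\ell_a+(a/s)T_{a+1}$ and $\Sigma_a$ is a set of $e_a$ nonzero scalars. Put
$$g_\tau(t)=\ell(t)+\tau t\sum_{a=1}^3\frac{T_{a+1}}{t-a},\qquad\Theta_\tau=\{a+\tau s\mid1\le a\le3,\ s\in\Sigma_a\}.$$
After multiplying $g_\tau$ by $\prod_a(1-t/a)$, this is a configuration of the required form for almost all $\tau$. It suffices to show that the limit of its space $H$ lies in $M(C)$.

Let $F_\tau\in H$ be regular at $\tau=0$, and write $F_0=\sum_aG_a\prod_{b\ne a}(t-b)$. Fix $a$ and $s\in\Sigma_a$, and put $\theta=a+\tau s$. Since $g_\tau(\theta)$ specializes to $L_{a,s}$, this form divides $G_a$. Hence $C_a$ divides $G_a$. Now consider
$$z_\tau(t)=\frac{g_\tau(\theta)\times(t-a)g_\tau(t)}{t-\theta}.$$
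The numerator is regular at $(t,\tau)=(a,0)$ and vanishes along $t=\theta$. So $z_\tau(t)$ is regular at $(a,0)$, and $z_0(t)=L_{a,s}\times\ell(t)$. For every $\theta'=a+\tau s'$ with $s'\in\Sigma_a$, including $\theta$ itself, the form $g_\tau(\theta')$ vanishes at $z_\tau(\theta')$. Thus $F_\tau(t,z_\tau(t))$ is divisible by $\prod_{s'}(t-a-\tau s')$, and $F_0(t,z_0(t))$ is divisible by $(t-a)^{e_a}$.

Put $\Phi=\sum_bG_b\prod_{c\ne b}\ell_c$, and let $\ell'$ be the coefficient of $t$ in $\ell(t)$. Since $\ell_c(z_0(t))=(c-t)\ell'(z_0(t))$, we have
$$\Phi(z_0(t))=\ell'(z_0(t))^2\,F_0(t,z_0(t)).$$
Also $z_0$ is a linear parameterization of the line $L_{a,s}=0$ that sends $a$ to $o_a$. So $\Phi$ vanishes to order at least $e_a$ at $o_a$ along $e_a$ distinct lines, which forces $\Phi\in\p_a^{e_a}$. As $G_a\in\p_a^{e_a}$, we may drop the term $b=a$ and cancel $\ell_a$. This gives the condition at $o_a$.
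\end{proof}

\begin{proposition}\label{base}
The following statements hold.
\begin{itemize}
\item[(1)] If $j=2e$, then $\hh(3,3e+1)\le e$, $\hh(3,3e+2)=0$, $\zz(3,3e+1)=0$, and $\zz(5,5e+1)\le(e-4)_+$.
\item[(2)] If $j=2e-1\ge3$, then $\hh(3,3e)=0$, $\zz(5,5e-1)=0$, and $\zz(3,3e-1)\le(e-3)_+$.
\end{itemize}
\end{proposition}

\begin{proof}
For all but the last claim we take $C_a=T_{a+1}^{e_a}$, where the $e_a$ differ by at most one. Then $G_{a+1}\in\p_a^{e_a-1}$ automatically, and (\ref{cond}) says that $G_{a-1}\in T_a^{e_{a-1}}\p_a^{e_a-1}$ for each $a$. Thus $M(C)$ is a direct sum of three spaces. The one indexed by $a$ is zero if $e_{a-1}+e_a>j$. If $e_{a-1}+e_a=j$, it has dimension $e_a$, and its contribution to $Z(M(C))$ consists of the elements
$$T_a^{e_{a-1}}f_a\kappa_a,\qquad f_a\in U^a_{e_a-2}.$$
After rescaling the $f_a$, the value $\omega(0)$ is the sum of these terms. The three claims about $\hh$ follow from the choices $(e,e,e+1)$, $(e,e+1,e+1)$, and $(e,e,e)$.

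The substitution $T=(u,v,-u-v)$ identifies each $U^a$ with $k[u,v]$, and
$$\xi(\kappa_1)=u^2,\qquad\xi(\kappa_2)=v^2,\qquad\xi(\kappa_3)=u^2-uv+v^2.$$

Let $j=2e$ and choose $(e,e,e)$. If $T_1+T_2+T_3$ divides $\sum T_a^ef_a\kappa_a$, then the three forms $T_a^{e-1}f_a$ become equal under the substitution. Since $\deg f_a=e-2$, they are zero. Adding $0$ to the set $\Theta$ of Lemma \ref{triangle} gives $\zz(3,3e+1)=0$.

By Lemmas \ref{conic} and \ref{triangle}, the number $\zz(5,5e+1)$ is at most the dimension of the space of syzygies, with coefficients of degree $e-2$, on
$$u^{e+2},\qquad v^{e+2},\qquad(u+v)^{e-1}(u^3+v^3).$$
We may assume $e\ge2$. We claim that there is no nonzero syzygy of degree $r=\min\{2,e-2\}$. Write $(1+v)^{e-1}(1+v^3)=\sum c_sv^s$. A syzygy gives $f\ne0$ of degree at most $r$ such that $f\sum c_sv^s$ has no terms of degrees $r+1,\dots,e+1$. For $e\ge6$ this is impossible, since a nonzero polynomial with at most six terms cannot vanish to order six at $-1$. For $e=2,3,4,5$ it is impossible because the determinants $\det(c_{p+q+1})_{0\le p,q\le r}$ are
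$$1,\qquad\begin{vmatrix}2&1\\1&1\end{vmatrix}=1,\qquad\begin{vmatrix}3&3&2\\3&2&3\\2&3&3\end{vmatrix}=-8,\qquad\begin{vmatrix}4&6&5\\6&5&5\\5&5&6\end{vmatrix}=-21.$$
The claim settles $e\le4$. For $e\ge5$, the syzygy module is free on generators of degrees $\mu,\mu'\ge3$ with $\mu+\mu'=e+2$. Its dimension in degree $e-2$ is $(e-1-\mu)+(e-1-\mu')=e-4$. This proves (1).

Let $j=2e-1$ and choose $(e,e,e-1)$. The equation $\xi(\omega(0))=0$ reads
$$u^{e+1}f_1=\pm(u+v)^e(u^2-uv+v^2)f_3,\qquad\deg f_3=e-3.$$
It forces $f_1=f_3=0$. So $\zz(5,5e-1)=0$ by Lemma \ref{conic}.

For the last claim keep $(e,e,e-1)$, but take $C_1=T_2^e$, $C_2=(T_1+T_3)^e$, and $C_3$ general. An element of $Z(M(C))$ is given by the three products $C_aA_a$, where $A_1,A_2\in Z(S_{e-2})$ and $A_3\in Z(S_{e-1})$, subject to (\ref{cond}) in each coefficient. The condition at $o_3$ says that $A_2=f\kappa_3$ with $f\in U^3_{e-3}$.

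We first show that the element is zero if $f=0$. In that case the condition at $o_1$ gives $A_3=f'\kappa_1$ with $f'\in U^1_{e-2}$. The coefficients of $\ell_1C_3A_3+\ell_3C_1A_1$ lie in $\p_2^{e-1}$ and form a syzygy on $T_1,T_2,T_3$. Hence the coefficient of $dT_2$ lies in $\p_2^e$. Set $T_2=1$, divide this coefficient by $\ell_3$, and take the part of degree $e-1$ in $T_1,T_3$. There is no contribution from $A_1$, so the part of degree $e-2$ of
$$(\ell_1f')(T_3)\cdot(C_3/\ell_3)(T_1)$$
vanishes. The first $e-1$ Taylor coefficients of $C_3/\ell_3$ are nonzero. Thus $T_3^{e-1}$ divides $\ell_1f'$, and $f'=0$. The condition at $o_2$ now gives $A_1=0$. In particular, the case $e=2$ is settled.

Let $e\ge3$. Setting $T_3=0$ and $dT_3=0$ turns $A_a$ into $b_a\kappa_3$, where $b_2=f$, $\deg b_1=e-3$, and $\deg b_3=e-2$. For nonzero constants $c,c'$, the conditions at $o_1$ and $o_2$ give
$$\ell_3T_1^ef+cT_1C_3b_3\in(T_2^{e-1})\qquad\text{and}\qquad\ell_3T_2^eb_1+c'T_2C_3b_3\in(T_1^{e-1}).$$
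The first of these shows that $b_3$ determines $f$. Since $f$ and $b_1$ have degree $e-3$, they also show that the rational differential
$$\frac{b_3C_3}{\ell_3T_1^{e-1}T_2^{e-1}}\,\kappa_3$$
on the line $T_3=0$ has residue zero at $o_1$ and at $o_2$. By the residue theorem it has no pole at $\ell_3=0$. So $b_3=\ell_3b$ with $b\in U^3_{e-3}$. The residue at $o_1$ is now the coefficient of $T_1^{e-2}T_2^{e-2}$ in $bC_3$, and its vanishing is a nontrivial condition on $b$. Hence $\dim Z(M(C))\le e-3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lines}]
Enlarging $\Theta$ preserves the vanishing of $H$ or $Z(H)$, and shrinking $\Theta$ preserves the independence of the conditions. So for each $n$ it suffices to treat the values of $m$ at which $\epsilon$, respectively $\zeta$, changes sign.

The assertion about $\hh$ is clear for $j=1$. For $j\ge2$ and $n=2,3$ it follows from Lemma \ref{conic} and Proposition \ref{base}. Lemma \ref{glue} gives $\hh(n+2,m+j+1)\le\hh(n,m)$, and this step does not change $\epsilon$. So the assertion holds for all $n$.

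We turn to $\zz$. If $\epsilon\le0$, then $H=0$. If $\epsilon\ge n$, use the assertion about $\hh$ for $j-1$, and apply Lemma \ref{reg} with $r=j-2$ and with $\mathcal F$ the sum of the structure sheaves of the lines $g(\theta)=0$. It gives $\dim S_1H=(j+1)(\epsilon+n)/2$, whence $\zz=\zeta$.

Since $\epsilon\equiv n(j+1)\pmod2$, the remaining pairs $(n,\epsilon)$ with $n\le5$ are
$$(3,1),\ (3,2),\ (5,2),\ (5,3),\ (4,2),\ (5,1),\ (5,4).$$
The first four are in Proposition \ref{base}, and the fifth is in Lemma \ref{quartic}. By Lemma \ref{glue}, the case $(5,1)$ follows from $(3,1)$ and $(2,0)$. For $j\ge5$, the case $(5,4)$ follows from $(3,2)$ and $(2,2)$, both of which have $\zeta\ge0$. For $j=3$, one has $\zz(1,1)=3$ and $\zz(1,2)=0$, so Lemma \ref{quartic} gives $\zz(5,8)=0$, which is the case $(5,4)$.

Finally, passing from $(n,m)$ to $(n+4,m+2j+1)$ lowers $\zeta$ by $3$. As $2j-1\ge3$, Lemma \ref{quartic} carries the theorem from $n$ to $n+4$.
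\end{proof}

\section{The $S$-module structure of $\A_i$.}\label{Smod}

\begin{theorem}\label{maxrank}
Let $n,d\ge2$. Let $h$ be a general triple of degree $d$, or a general point of $X_{d_1}$ with $D(n)\le d_1$. Then $\dim J_j(h,n)=j\epsilon_+/2$ for all $j\ge1$. For all $j\ge2$, the map $S_1\otimes J_j(h,n)\to J_{j+1}(h,n)$ is injective if $\zeta\le0$ and surjective if $\zeta\ge0$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{reg} to $\eta_*\OO(n-1)$. It shows that if $(h,n)$ is full in a degree $r\ge1$, then both assertions hold for all $j>r$. So only finitely many $j$ need attention. If $n\ge d$, then $(h,n)$ is full in degree $1$, because $I$ contains two coprime forms of degree $d$. If $n<d$, combine Proposition \ref{reduce} with Theorem \ref{lines}, and note that $\zeta=3\dim J_j-\dim J_{j+1}$ when $\epsilon\ge0$.
\end{proof}

For even $n$, the dimension formula uses only the substitution of Lemma \ref{sharp} and semicontinuity, and it can also be derived from \cite{Ma}.

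\begin{theorem}\label{mainS}
Let $\varphi$ be general with column degrees $d_1\le d_2$, and let $1\le i\le d_1-2$. Put
$$n=i+1,\qquad j=\lfloor2d/n\rfloor-2,\qquad\epsilon=n(j+3)-2d,\qquad\zeta=\tfrac12\big((2j-1)\epsilon-(j+1)n\big).$$
Then the minimal free resolution of $\A_i$ has the form
$$0\to\begin{matrix}S(-j-1)^{\zeta_+}\\\oplus\\S(-j-2)^{(j-1)(n-\epsilon)/2}\end{matrix}\longrightarrow\begin{matrix}S(-j)^{j\epsilon/2}\\\oplus\\S(-j-1)^{(-\zeta)_+}\end{matrix}\longrightarrow\A_i\to0.$$
The same holds for $i=d_1-1$ if $d_1$ is even.
\end{theorem}

\begin{proof}
Here $D(n)\le d_1$, $j\ge2$, and $1\le\epsilon\le n$. Since $i<d_1$, we have $\A_i=\bigoplus_rJ_r(h,n)$. By Theorem \ref{maxrank} and Lemma \ref{reg}, this module begins in degree $j$, where it has dimension $j\epsilon/2$, and its regularity is at most $j+1$. It is reflexive of rank $n$ by \cite[2.5 and 2.7]{KPU}, so its projective dimension is at most one. The second assertion of Theorem \ref{maxrank} gives both Betti numbers in degree $j+1$. The last exponent is $j\epsilon/2-\zeta-n=(j-1)(n-\epsilon)/2$, by a count of ranks.
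\end{proof}

\begin{remark}
For $d_1-1\le i\le d_2-1$, the module $\A_i$ depends only on $g_1$ and $d_2-i$, by \cite[2.7]{KPU}. So if $d_1$ is even, Theorem \ref{mainS} also resolves these modules: take $n=d_1$ and replace $d$ by $d+d_1-1-i$. This is the counterpart of \cite[3.3]{KPU} for a general first column. When $d_1=d_2$ and $i=d_1-2$, the theorem recovers the rows $(6,6)$, $(5,6)$, and $(4,6)$ of \cite[6.2]{KPU}.
\end{remark}

For special $\varphi$, the method of Gruson, Lazarsfeld, and Peskine \cite{GLP} gives the following upper bound. It is attained by the curves of \cite{CD2}.

\begin{proposition}\label{all}
Let $\varphi$ be arbitrary and $1\le i\le d_1-1$. Then $\A_i$ is nonzero in degree $\lfloor2d/(i+1)\rfloor-2$. If $\eta$ is birational onto its image, then $\A_i$ is generated in degrees at most $d-2i$.
\end{proposition}

\begin{proof}
The first claim is the count in Data \ref{data}. Let $n=i+1$, and let $\mathcal M$ be the sheaf on $\mathbb P^2$ associated to ${\rm Sym}(I)_{d-2-i}$. By \cite[2.5 and 2.7]{KPU}, we have $\A_i\simeq{\rm H}^0_*(\mathcal M^*(-2))$, and $\mathcal M$ is resolved by $\OO(-1)^{d-2n}\to\OO^{d-n}$.

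By birationality, at all but finitely many points of $\mathbb P^2$ the binary forms $g_1,g_2$ are nonzero and their greatest common divisor has degree at most one. They then have no relation of degree less than $d-1$, so $\mathcal M$ is locally free at such a point. The tensor powers of the linear resolution are therefore exact off a finite set. Hence $\mathcal M^{\otimes(n-1)}$ and its summand $\bigwedge^{n-1}\mathcal M$ are $0$-regular. The natural map $\bigwedge^{n-1}\mathcal M\to\mathcal M^*(d-2n)$ is an isomorphism off a finite set, so its target is $0$-regular too.
\end{proof}

\section{Transversality.}\label{trans}

To find the generators of $\J$ we must compare multiplication by $S_1$ with multiplication by $R_1$. We do this by evaluating at a point of $\mathbb P^1$.

\begin{data}
Let $p=(0,0,1)$, and call a triple $h$ {\it pointed} if $h(0)=p$. Let $K_r\subset S_r$ be the space of forms vanishing at $p$; it has dimension $r(r+3)/2$. For pointed $h$, put
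$$P_r(h,n)=\{F(0)\mid F\in J_r(h,n)\}\subset K_r.$$
The kernel of this evaluation is $tJ_r(h,n-1)$. If $(h,n)$ is full in degree $r$, then so is $(h,n+1)$, and $P_r(h,n+1)=K_r$ by a dimension count. Theorem \ref{maxrank} applies to general pointed triples, because it is invariant under ${\rm GL}_3$.
\end{data}

\begin{lemma}\label{glue2}
Let $h',h''$ be pointed triples of degrees $d',d''$. There is a family $h_\tau$ of pointed triples of degree $d'+d''$ with the following properties. Suppose that $(h',n')$ and $(h'',n'')$ are full in degree $r$, and put $P'=P_r(h',n')$ and $P''=P_r(h'',n'')$.
\begin{itemize}
\item[(1)] If $P'+P''=K_r$, then almost every $(h_\tau,n'+n''-1)$ is full in degree $r$, and the limit of $P_r(h_\tau,n'+n''-1)$ contains $P'\cap P''$.
\item[(2)] Almost every $(h_\tau,n'+n'')$ is full in degree $r$, and the limit of $P_r(h_\tau,n'+n'')$ contains $P'+P''$.
\end{itemize}
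\end{lemma}

\begin{proof}
The ring $k[\tau,u,v]/(uv-\tau^2)$ is free over $k[\tau]$ on $\dots,v^2,v,1,u,u^2,\dots$. Put $\tilde h=h'(u)+h''(v)-p$. Substitution of $\tilde h$ for $T$ gives a map of free $k[\tau]$-modules
$$S_r\otimes\langle v^{n''-1},\dots,u^{n'-1}\rangle\longrightarrow\langle v^{n''-1+rd''},\dots,u^{n'-1+rd'}\rangle.$$
At $\tau=0$ its kernel is the space of pairs $(F',F'')\in J_r(h',n')\times J_r(h'',n'')$ with $F'(0)=F''(0)$. Under the hypothesis of (1), this space has dimension
$$\tfrac r2\big((n'+n''-1)(r+3)-2d'-2d''\big),$$
which is the difference of the two ranks. So the map is onto near $\tau=0$, and every such pair extends to a family of elements of the kernel. The value of this family at $u=v=\tau$ specializes to $F'(0)$, which can be any element of $P'\cap P''$.

For $\tau\ne0$, put $u=\tau(t+1)$ and $v=\tau/(t+1)$. Then $(t+1)^{d''}\tilde h$ is a triple of degree $d'+d''$, and the map above is the one in Data \ref{data}, up to powers of $t+1$. The value of this triple at $t=0$ specializes to $p$. So it becomes pointed after a linear change of coordinates that specializes to the identity. This defines $h_\tau$ and proves (1). For (2), apply (1) to $(n',n''+1)$ and to $(n'+1,n'')$.
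\end{proof}

The point of the next lemma is that $U$ is arbitrary.

\begin{lemma}\label{univ}
Let $r\ge2$, let $U\subset K_r$ be a subspace of codimension $c$, and let $h$ be a general pointed triple of degree $d$.
\begin{itemize}
\item[(1)] If $d=r+2$, then $U+P_r(h,2)$ has codimension $(c-r)_+$.
\item[(2)] If $d=r+1$ and $c\ge3r-1$, then $U+P_r(h,2)$ has codimension $c-2r$.
\item[(3)] If $d=l(2r+3)$ with $l\ge1$, and $(2l+1)r-1\le c\le3lr$, then $U+P_r(h,4l)=K_r$.
\end{itemize}
\end{lemma}

\begin{proof}
Among the triples for which $(h,n)$ is full in degree $r$, the dimension of $U+P_r(h,n)$ is lower semicontinuous. So one such example suffices in each case. For (3), apply (2) $l$ times and then (1) $l$ times, and combine the resulting $2l$ triples using Lemma \ref{glue2}(2).

Let $d$ be $r+2$ or $r+1$. Take linear forms $\lambda_1,\dots,\lambda_{d-1}$ defining distinct lines that avoid $p$, no three concurrent, and let $G$ be their product. Let $\Lambda\subset K_r$ be the space of forms vanishing at the pairwise intersections of these lines. The ideal of those points is generated by the forms $G/\lambda_s$, with $d-2$ linear relations. Hence $\dim\Lambda=r(r+3-d)$, which is $r$ in case (1) and $2r$ in case (2).

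We claim that $\Lambda$ is a limit of spaces $P_r(h_\tau,2)$, with $(h_\tau,2)$ full in degree $r$. Let $\sigma$ be a general pointed triple of degree one. Define $\theta_s$ by $\lambda_s(\sigma(\theta_s))=0$, and let $w_s$ be a second point of the line $\lambda_s=0$. Put
$$h_\tau=\Big(\sigma+\tau t\sum_s\frac{w_s}{t-\theta_s}\Big)\prod_s(1-t/\theta_s).$$
Let $F$ be in the limit of $J_r(h_\tau,2)$. As in the proof of Proposition \ref{reduce}, we have $F(t,\sigma(t))=0$, and $\lambda_s$ divides $F(\theta_s)$. Since $F$ is linear in $t$, it vanishes for all $t$ at each point $\lambda_s=\lambda_{s'}=0$. Thus $F(0)\in\Lambda$. If $F(0)=0$, then $F/t$ vanishes on $d>r$ lines, so $F=0$. The limit therefore embeds in $\Lambda$. Its dimension is at least $r(r+3-d)$, and the claim follows.

It remains to find $\Lambda$ such that $U+\Lambda$ has the stated codimension. The subspaces $U$ for which no $\Lambda$ works form a closed subset of the Grassmannian. This subset is stable under the connected solvable group generated by the diagonal matrices and the substitutions $T_3\mapsto T_3+aT_1+bT_2$. If it is nonempty, it contains a fixed point, by the Borel fixed point theorem. So we may assume that $U$ is spanned by monomials and is stable under $T_1\partial/\partial T_3$ and $T_2\partial/\partial T_3$.

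Set $T_3=1$, and let $\mathfrak n$ be the maximal ideal of $k[[T_1,T_2]]$. Then $\mathfrak a=U+\mathfrak n^{r+1}$ is a monomial ideal, and $K_r/U=\mathfrak n/\mathfrak a$. Let $Y$ be the set of the $c$ exponents $(\alpha,\beta)$ of the monomials in $\mathfrak n\setminus\mathfrak a$. Write $\lambda_s=1-a_sT_1-b_sT_2$. As $G$ is a unit, we may replace $\Lambda$ by $\Lambda/G$.

In case (1), the space $\Lambda/G$ is the intersection of $\mathfrak n$ with the span of the $1/\lambda_s$. The series
$$\frac1{1-aT_1-bT_2}=\sum\binom{\alpha+\beta}\alpha a^\alpha b^\beta\,T_1^\alpha T_2^\beta$$
span $k[[T_1,T_2]]/\mathfrak a$ as $(a,b)$ varies. So $r+1$ general ones span a space of dimension $\min\{r,c\}+1$. This proves (1).

In case (2), the space $\Lambda/G$ is spanned by the $a_sT_1/\lambda_s$ and the $b_sT_2/\lambda_s$, for $1\le s\le r$. After scaling the columns, their images in $\mathfrak n/\mathfrak a$ are the rows
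$$(\alpha\,a_s^\alpha b_s^\beta)_{(\alpha,\beta)\in Y}\qquad\text{and}\qquad(\beta\,a_s^\alpha b_s^\beta)_{(\alpha,\beta)\in Y}.$$
List $Y$ in increasing graded lexicographic order. Repeatedly look at the first two remaining exponents. Remove them as a pair if they are linearly independent, and otherwise discard the first. Distinct dependent exponents have different degrees, and all degrees lie between $1$ and $r$. So at most $r-1$ exponents are discarded. As $c\ge3r-1$, we obtain $\gamma_1<\dots<\gamma_{2r}$ with $\det(\gamma_{2s-1},\gamma_{2s})\ne0$ for all $s$.

Expand the corresponding minor along the $r$ pairs of rows. Among any set of exponents, the two smallest have a strictly smaller sum than any other two. Hence the monomial $\prod_s(a_s,b_s)^{\gamma_{2s-1}+\gamma_{2s}}$ occurs in exactly one term, with coefficient $\prod_s\det(\gamma_{2s-1},\gamma_{2s})$. The minor is nonzero, which proves (2).
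\end{proof}

\section{The minimal generators of $\J$.}\label{Bmod}

Put
$$\nu(i,j)=\tfrac j2\,\big(j+3-|2d-i(j+3)|\big)_+.$$

\begin{theorem}\label{mainB}
Let $I$ be generated by three general forms of degree $d\ge3$, so that $d_2=\lceil d/2\rceil$. A minimal bi-homogeneous generating set of $\J$ consists of the following elements:
\begin{itemize}
\item[(1)] one of bi-degree $(0,d)$;
\item[(2)] one of bi-degree $(d_2,1)$ if $d$ is odd, and two if $d$ is even;
\item[(3)] for each $i$ with $1\le i\le d_2-1$, and for $j=\lfloor2d/(i+1)\rfloor-2$, exactly $\nu(i,j)$ of bi-degree $(i,j)$ and exactly $\big(\nu(i,j+1)-3\nu(i,j)\big)_+$ of bi-degree $(i,j+1)$.
\end{itemize}
\end{theorem}

Table \ref{tbl} displays the first cases. The main step in the proof is the next proposition.

\begin{table}[ht]
\begin{tabular}{c|l}
$d$&bi-degrees and their multiplicities\\\hline\hline
6&(1,4):4\quad(2,2):3\\
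7&(1,5):5\quad(2,2):1\quad(2,3):3\quad(3,2):1\\
8&(1,6):6\quad(2,3):3\quad(2,4):1\quad(3,2):4\\
9&(1,7):7\quad(2,4):6\quad(3,2):2\quad(3,3):3\\
10&(1,8):8\quad(2,4):2\quad(2,5):4\quad(3,3):6\quad(4,2):5\\
11&(1,9):9\quad(2,5):5\quad(3,3):3\quad(3,4):3\quad(4,2):3\\
12&(1,10):10\quad(2,6):9\quad(3,4):8\quad(4,2):1\quad(4,3):6\quad(5,2):4
\end{tabular}
\medskip
\caption{The minimal generators of $\J$ for three general forms, omitting $g_1$, $g_2$, and the implicit equation. The first row appears in \cite[7.2]{KPU}.}\label{tbl}
\end{table}

\begin{proposition}\label{mixed}
Let $n\ge3$, $j\ge1$, and $d\ge2$. Put
$$\rho=(n-1)(j+4)-2d=\epsilon+n-j-4\qquad\text{and}\qquad N=\dim K_{j+1}.$$
Assume that $\epsilon>0$ and $\rho\ge0$, and that $\epsilon=2$ if $j=1$. For a general pointed triple $h$ of degree $d$, the space $W=S_1P_j(h,n)+P_{j+1}(h,n-1)$ satisfies
$$\dim W\ge\min\big\{N,\ \tfrac32j\epsilon+\tfrac12(j+1)\rho\big\}.$$
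\end{proposition}

\begin{proof}
Write $r=j+1$. By semicontinuity it suffices to find one example in which $(h,n)$ is full in degree $j$ and $(h,n-1)$ is full in degree $r$. For the triples $h_\tau$ below, Lemma \ref{glue2} supplies this fullness. Dimensions for general triples are taken from Theorem \ref{maxrank}.

If $\zeta\ge0$, then $j\ge2$ and $S_1P_j(h,n)=P_r(h,n)=K_r$. So assume $\zeta<0$; then $\epsilon<n$. The map $S_1\otimes J_j(h,n)\to J_r(h,n)$ is injective; for $j=1$ this holds because $\dim J_1(h,n)=1$. We use induction on $n$.

\smallskip
{\it The case $\rho=0$.} Here $J_r(h,n-1)=0$. So evaluation is injective on $J_r(h,n)$, and $\dim W=3j\epsilon/2$.

\smallskip
{\it The case $\rho\ge2$.} Since $n+\epsilon\ge j+6$, our assumptions force $n\ge5$. Let $h'$ be general of degree $d-j-3$, which is at least $4$. The pair $(h',n-2)$ has invariants $\epsilon$ and $\rho-2$, so the induction hypothesis applies to its space $W'$. Let $h''$ be general of degree $j+3$. Then $(h'',2)$ is full in degrees $j$ and $r$. By Lemma \ref{glue2}(2), applied in both degrees, the limit of $W$ contains $W'+P_r(h'',2)$. By Lemma \ref{univ}(1), this sum has dimension $\min\{N,\dim W'+r\}$, as required.

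\smallskip
{\it The case $\rho=1$.} Now $n$ and $\epsilon$ are even and $j$ is odd. The even integer $\delta=2\epsilon-n$ satisfies
$$3\epsilon=j+5+\delta\qquad\text{and}\qquad2\zeta=j\delta-j-5.$$
If $j=1$, then $\delta=0$. If $j\ge3$ and $\delta>0$, then $\zeta<0$ forces $j=3$ and $\delta=2$, so $3\epsilon=10$, which is absurd. Thus $\delta\le0$.

Suppose $\delta\le-2$, so that $n\ge6$. Take $h'$ and $h''$ general of degrees $d-j-3$ and $j+3$. Put
$$U'=S_1P_j(h',n-2),\qquad A'=P_r(h',n-2),\qquad A''=P_r(h'',2).$$
The pair $(h',n-2)$ has $\zeta$-value $(j\delta+j-3)/2<0$, and $J_r(h',n-3)=0$. Hence $\dim U'=3j\epsilon/2\le j(j+3)/2<N-r$, and $A'$ has codimension $r/2$. We have $\dim A''\le r$, so Lemma \ref{univ}(1) gives $\dim A''=r$, $U'\cap A''=0$, and $A'+A''=K_r$. By Lemma \ref{glue2}, the limit of $W$ contains $U'\oplus(A'\cap A'')$. This space has dimension $3j\epsilon/2+r/2$.

Suppose $\delta=0$. Then for some $l\ge0$ we have $n=4l+4$, $j=6l+1$, and $d=(l+1)(2r+3)$. If $l=0$, then $d=7$. The generator $g$ of $J_1(h,4)$ has degree $3$ and coprime entries, so it does not divide the generator $F$ of $J_2(h,3)$. Hence $g(\theta)$ does not divide $F(\theta)$ for general $\theta$. Moving such a $\theta$ to $0$ gives $\dim W=4$, as required.

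Let $l\ge1$, and take $h'$ and $h''$ general of degrees $l(2r+3)$ and $2r+3$. Put
$$U'=S_1P_j(h',4l)\subset A'=P_r(h',4l),\qquad U''=S_1P_j(h'',4)\subset A''=P_r(h'',4).$$
The two pairs have $\zeta$-values $-3l$ and $-3$, and $J_r(h',4l-1)=J_r(h'',3)=0$. So $\dim U'=3jl$ and $\dim U''=3j$. Their codimensions in $K_r$ are $3r-1$ and $18l^2+3l+2$, and
$$(2l+1)r-1=12l^2+10l+1\le18l^2+3l+2\le18l^2+6l=3lr.$$
By Lemma \ref{univ}(3), each of the equalities $U'+A''=K_r$ and $U''+A'=K_r$ holds on a nonempty open set of pairs $(h',h'')$. So both hold for a general pair. They imply $A'=U'+(A'\cap A'')$ and $A''=U''+(A'\cap A'')$. Therefore
$$U'+U''+(A'\cap A'')=A'+A''=K_r.$$
By Lemma \ref{glue2}, this space lies in the limit of $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainB}]
A general $\eta$ is birational onto its image, which gives (1). The ideal $\A$ is generated in $xy$-degrees at most $d_2-1$ by \cite[2.16]{KPU}, which gives (2).

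Fix $i$ and $j$ as in (3), and put $n=i+1$. Then $1\le j\le d-2$ and $1\le\epsilon\le n$. If $j=1$, then $d=2n-1$ and $\epsilon=2$. Let $\beta(i,r)$ be the number of minimal generators of bi-degree $(i,r)$. By Theorem \ref{maxrank} and Lemma \ref{reg}, it vanishes unless $r$ is $j$ or $j+1$.

For $1\le r<d$, the $R$-module $\bigoplus_s\J_{(s,r)}$ is free, being a syzygy module of $I^r$. Its Hilbert function is $\frac r2((s+1)(r+3)-2d)_+$, including at $s=0$. The number of its basis elements in degree $i$ is the second difference of this function, which is $\nu(i,r)$. It follows that
$$\beta(i,j)=\nu(i,j)\qquad\text{and}\qquad\beta(i,j+1)\ge\big(\nu(i,j+1)-3\nu(i,j)\big)_+.$$
If $\rho\le0$, then $\J_{(i-1,j+1)}=0$, and equality holds because $S_1\otimes\J_{(i,j)}\to\J_{(i,j+1)}$ has maximal rank.

Let $\rho>0$; then $n\ge3$. After dehomogenizing,
$$R_1\J_{(i-1,j+1)}=J_{j+1}(h,n-1)+tJ_{j+1}(h,n-1).$$
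The second summand is the kernel of the evaluation map $J_{j+1}(h,n)\to K_{j+1}$, which is onto. Hence, by Proposition \ref{mixed},
$$\beta(i,j+1)=N-\dim W\le\big(N-\tfrac12(j+1)\rho-\tfrac32j\epsilon\big)_+.$$
If $\rho\ge j+4$, the right side is zero. Otherwise $2\epsilon\le\epsilon+n<2j+8$, so $\epsilon\le j+3$. Then $\nu(i,j)=j\epsilon/2$ and $\nu(i,j+1)=N-(j+1)\rho/2$, and the two bounds agree.
\end{proof}

\begin{corollary}\label{strata}
Let $\varphi$ be general with any column degrees $d_1\le d_2$. Let $1\le i\le d_1-2$ and $j=\lfloor2d/(i+1)\rfloor-2$. The minimal generators of $\J$ of $xy$-degree $i$ have $T$-degree $j$ or $j+1$, and exactly $\nu(i,j)$ of them have $T$-degree $j$. If $i\le\sqrt d$ or $i>2\sqrt d$, then exactly $\big(\nu(i,j+1)-3\nu(i,j)\big)_+$ have $T$-degree $j+1$.
\end{corollary}

\begin{proof}
Here $d\ge6$ and $\J_{(1,d-3)}=0$, so $\eta$ is birational onto its image. The previous proof applies, except for its appeal to Proposition \ref{mixed}. That appeal is not needed if $\rho\le0$. It is not needed if $\rho\ge j+4$, since then $\nu(i,j+1)=0$, nor if $\epsilon=n$, since then $\zeta\ge0$. In the remaining case, $j+4<\epsilon+n\le2i+1$ and $i+1<\epsilon+n<2(j+4)$. Hence
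$$\tfrac12(i^2-1)\le(i-1)(j+4)<2d<i(j+4)\le2i^2,$$
which gives $\sqrt d<i\le2\sqrt d$.
\end{proof}

\begin{remark}
We do not know whether the last formula holds for $\sqrt d<i\le2\sqrt d$ when $d_2-d_1\ge2$. The obstacle is that Lemma \ref{univ} uses general lines, and so it gives no control of $d_1$.
\end{remark}

\section{An Application: Powers of three general forms.}\label{app}

Let $I$ be generated by $s+1$ general forms of degree $d$ in $s$ variables, and let $j<d^{s-1}$. Boij, Fr\"oberg, and Lundqvist \cite[Conjecture 2]{BFL} predict, under a numerical hypothesis, that $I^j$ has the Hilbert series of an ideal generated by $\binom{j+s}s$ general forms of degree $jd$. For $s=2$ they computed the series when $j\ge d-2$. Maximal rank statements for $I^2$ appear in the work of Burity and Simis \cite{BS}. We obtain the case $s=2$ in full.

\begin{corollary}
Let $I\subset R$ be generated by three general forms of degree $d\ge2$, and let $1\le j<d$. For all $i\ge0$,
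$$\dim_k(R/I^j)_{jd+i}=\Big(jd+i+1-(i+1)\binom{j+2}2\Big)_+.$$
Thus $I^j$ has the Hilbert series of an ideal generated by $\binom{j+2}2$ general binary forms of degree $jd$.
\end{corollary}

\begin{proof}
The space $(R/I^j)_{jd+i}$ is the cokernel of the map in Data \ref{data} with $n=i+1$. This map has maximal rank for $i\ge1$ by Theorem \ref{maxrank}. It is injective for $i=0$ because the image of $\eta$ has degree $d>j$. The last assertion follows from Fr\"oberg's formula for general binary forms \cite{Fr}, which gives the same Hilbert function.
\end{proof}

\end{document}
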